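# Solvability of superlinear fractional heat equations: a necessary and sufficient condition, and the exact critical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$ with nonnegative data, for nonlinearities without scale invariance and of arbitrarily fast growth. We characterize, up to dilation, all measures that admit a local solution. For exponential and faster nonlinearities the characterization is a Carleson condition. We show that a fixed number of Picard iterates, independent of the datum, determines the solvability threshold to any prescribed accuracy. We then determine the critical singularities with their exact constants. In the supercritical case the constant depends on $f$ only through its growth exponent, and we find precisely when it equals that of the singular steady state. In the Fujita-critical case we compute it explicitly.

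## 1. Introduction

### 1.1. The problem

Let $N\ge1$ and $0<\theta\le2$. Let $\mu\ge0$ be a Radon measure, and let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Consider
$$\partial_tu+(-\Delta)^{\theta/2}u=\lambda f(u)\ \text{ in }Q_T=\mathbb R^N\times(0,T),\qquad u(0)=\mu. \tag{1.1}$$
Write $P_t$ for the heat kernel, $S(t)g=P_t*g$, and
$$h(t)=S(t)\mu,\qquad Jg(t)=\int_0^tS(t-s)g(s)\,ds .$$
A *solution* is an a.e. finite function $u=h+w$, where $w\ge0$ satisfies
$$w=\lambda Jf(h+w). \tag{1.2}$$
The Picard iterates $w_0=0$, $w_{n+1}=\lambda Jf(h+w_n)$ increase to a limit $w^\lambda$ lying below every supersolution of (1.2). So (1.2) is solvable exactly when it has an a.e. finite supersolution, and then $w^\lambda$ is its minimal solution.

Let $\lambda_*=\lambda_*(f,\mu)\in[0,\infty]$ be the supremum of the $\lambda$ for which (1.1) is solvable for some $T>0$. Replacing $\mu$ by $\mu(\cdot/r)$ multiplies $\lambda_*$ by $r^{-\theta}$. Thus $\lambda_*>0$ means that some dilate of $\mu$ is admissible for $\lambda=1$. The *dilation-critical singularities* of Fujishima, Hisa, Ishige and Laister [10] are the isolated singularities with $\lambda_*=1$.

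Put
$$F(u)=\int_u^\infty\frac{ds}{f(s)},\qquad \rho(u)=f(u)F(u).$$
As in [10, 12], our basic hypothesis is

**(L)** For large $u$, $f$ is positive and $C^1$ and $F$ is finite, and $q=\lim_{u\to\infty}f'(u)F(u)$ exists and is finite.

Then $q\ge1$, and $p=q/(q-1)\in(1,\infty]$ is the growth exponent of $f$. We call $f$ *supercritical* if $p>1+\theta/N$ and *critical* if $p=1+\theta/N$.

### 1.2. Previous results

*General data.* Baras and Pierre [1] characterized solvability for convex $f$ by a dual inequality over all test functions. For $f=u^p$ there are explicit characterizations up to a constant:

- the pointwise condition $Jh^p\le Ch$, going back to Kalton and Verbitsky [21] and Brezis and Cabré [3] (see also [16]);
- for $\theta=2$, the capacitary conditions of Nguyen [25] and of Diebou and Phuc [7].

For general $f$, including exponentials, the explicit results give separate necessary conditions and sufficient conditions, or identify critical spaces [9–12, 15].

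*Supercritical singularities.* For eventually convex supercritical $f$, [10] proves that $F^{-1}(|x|^\theta/\lambda_0)$ is dilation-critical for some undetermined $\lambda_0=\lambda_0(N,\theta,f)$. For $\theta=2$ and $f=u^p$ or $e^u$, the threshold is known to be governed by self-similar solutions and the Joseph–Lundgren exponent [14, 24, 26, 28]. Again for $\theta=2$, the model equations have been used to study global existence [13] and singular steady states [19] for more general $f$.

*Critical singularities.* For $u^{1+\theta/N}$ and its logarithmic perturbations, the optimal singularity is known up to a constant [9, 18, 20]. Torebek [27] recently gave an explicit upper bound for that constant for the pure power with $\theta=2$.

### 1.3. New results

The first theorem characterizes the admissible data. Define
$$A(\mu)=\limsup_{a\to\infty}\ \lim_{T\to0}\ \sup_{Q_T}\frac{Jf(h)}{\rho(\max\{h,a\})},$$
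with $A(\mu)=\infty$ if $h$ is finite in no $Q_T$. This quantity involves only the linear evolution of $\mu$.

**Theorem 1.** *Assume (L). If $q=1$, assume also that $uf'(u)/f(u)$ is eventually nondecreasing. Then for every $\mu$,*
$$\frac{q^{-p}}{A(\mu)}\le\lambda_*(f,\mu)\le\frac1{A(\mu)},$$
*where $q^{-p}$ means $1/e$ if $q=1$. So some dilate of $\mu$ is admissible if and only if $A(\mu)<\infty$, and every dilate is admissible if and only if $A(\mu)=0$.*

This covers all the model nonlinearities of [10], including iterated exponentials of $u^s$ for any $s>0$. For fast growth it takes a geometric form.

**Corollary.** *Assume (L) and that $\log f$ is eventually convex. Then $\lambda_*>0$ if and only if there is $C$ such that, for all $x$ and all small $r$,*
$$\frac1{r^{N+\theta}}\int_0^{r^\theta}\!\!\int_{B(x,r)}f(S(t)\mu)\,dy\,dt\le C f(F^{-1}(r^\theta)). \tag{1.3}$$

For $f=e^u$, this says that $e^{S(t)\mu}\,dx\,dt$ is a local parabolic Carleson measure.

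The next theorem makes the gap between the necessary and the sufficient condition arbitrarily small. In it, $h$ need not solve any equation.

**Theorem 2.** *Let $I=(a_0,\infty)$, where $a_0\ge-\infty$. Let $f:I\to(0,\infty)$ be convex and nondecreasing, with $F<\infty$ and $f'F\le\bar q$. Let $T\le\infty$, let $h:Q_T\to I$ be measurable, and let $\lambda_T$ be the supremum of the $\lambda$ for which (1.2) is solvable in $Q_T$. For each $\varepsilon\in(0,1)$ there are $C$ and $n$, depending only on $\varepsilon$ and $\bar q$, such that:*

*(a) If $\lambda\le(1-\varepsilon)\lambda_T$, then $w_1\le w^\lambda\le Cw_1$ and $w_{n+1}\le(1+\varepsilon)w_n<\infty$ a.e.*

*(b) If $w_{n+1}\le(1+\varepsilon)w_n<\infty$ a.e., then $\lambda\le(1+\varepsilon)\lambda_T$.*

The hypothesis on $f'F$ cannot be weakened. For constant $h$ we have $\lambda_T=F(h)/T$, and at $\lambda=\lambda_T/2$ convexity gives $\sup w_2/w_1\ge f'(h)F(h)/4$. Through Lemma 2 below, Theorem 2 determines $\lambda_*$ for every $f$ satisfying (L).

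We turn to exact constants. Set $\alpha=\theta(q-1)$, so that supercritical means $\alpha<N$. Define the model nonlinearity and datum by
$$f_q(v)=(1+(q-1)v)^p\ \text{ on } I_q=\Big(-\frac1{q-1},\infty\Big),\qquad U(x)=\int_{|x|^\theta}^1s^{-q}\,ds,$$
with $f_1=e^v$ and $I_1=\mathbb R$. Let $h_q=S(t)U$. Let $\Lambda=\Lambda(N,\theta,q)$ be the supremum of the $\lambda$ for which
$$W=\lambda Jf_q(h_q+W) \tag{1.4}$$
is solvable in $Q_\infty$. Write $\omega_N=|B_1|$.

**Theorem 3.** *Let $f$ satisfy (L) and be supercritical. Then $0<\Lambda<\infty$, and for $0\le\mu\in L^1_{\rm loc}$ and $\lambda=1$:*

*(a) If $\displaystyle\liminf_{x\to0}\frac{|x|^\theta}{F(\mu(x))}>\Lambda$, then (1.1) has no local solution.*

*(b) If $\displaystyle\limsup_{y\to\infty}\frac{(|\{\mu>y\}|/\omega_N)^{\theta/N}}{F(y)}<\Lambda$, then (1.1) has a local solution.*

In particular, **the constant $\lambda_0$ of [10] equals $\Lambda(N,\theta,q)$**. Convexity is not needed, and (b) allows singularities of any shape.

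For $0<b<N-\theta$ let
$$\Psi(b)=2^\theta\,\frac{\Gamma(\frac{b+\theta}2)\,\Gamma(\frac{N-b}2)}{\Gamma(\frac b2)\,\Gamma(\frac{N-b-\theta}2)} .$$
When $\alpha+\theta<N$, put
$$\gamma=\frac{N-\theta}2,\qquad H=\Psi(\gamma),\qquad \Lambda_s=\frac{\theta\,\Psi(\alpha)}{\alpha},$$
the last understood as a limit if $\alpha=0$. Then $H$ is the fractional Hardy constant, and $U$ is a singular steady state of the model equation with $\lambda=\Lambda_s$.

**Theorem 4.** *If $\alpha+\theta<N$, then $\Lambda\ge\Lambda_s$. Equality holds if and only if $\alpha<\gamma$ and $q\Lambda_s\le H$.*

For $\theta=2$ we have $\Lambda_s=2N-4q$, and this is the classical Joseph–Lundgren alternative. The new case is $\theta<2$. Theorems 3 and 4 together give $\lambda_0$ in closed form for every $f$ in the equality range. For example, $\lambda_0=2(N-2)$ for all iterated exponentials when $\theta=2$ and $N\ge10$.

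Finally, let $\ell(y)=\int_1^yf(s)s^{-2-\theta/N}ds$. If $\ell$ is bounded, every uniformly locally finite measure is admissible, since $h\le Ct^{-N/\theta}$ gives $Jf(h)\le Ct+o(1)h$ and so $A(\mu)=0$. Under (L), one case remains.

**Theorem 5.** *Let $f$ satisfy (L) with $p=1+\theta/N$ and $\ell(\infty)=\infty$. Let $\lambda=1$ and*
$$\Lambda_c=\frac{(p-1)^{p-3}}{p^p\int_{\mathbb R^N}P_1^p\,dx}.$$

*(a) If $\displaystyle\liminf_{r\to0}\mu(B_r)^{\theta/N}\,\ell\big(r^{-N}\mu(B_r)\big)>\Lambda_c$, then (1.1) has no local solution.*

*(b) If $\mu$ is a function and $\displaystyle\limsup_{y\to\infty}\Big(\int_{\{\mu>y\}}\mu\Big)^{\theta/N}\ell(y)<\Lambda_c$, then (1.1) has a local solution.*

The two parts match. For unbounded radially nonincreasing $\mu$, take $y=\mu(r)$ and use that $\ell$ is slowly varying: the lower limit in (a) is at least the lower limit of the quantity in (b). Hence every such $\mu$ with $\int_{\{\mu>y\}}\mu\sim(\Lambda_c/\ell(y))^{N/\theta}$ is dilation-critical. For $u_t=\Delta u+u^2$ in $\mathbb R^2$, the threshold singularity is exactly
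$$\frac1{2|x|^2\log^2|x|}.$$

We do not decide solvability at $\lambda=\lambda_*$ itself, and we give no closed formula for $\Lambda$ outside the equality range of Theorem 4.

*Method.* Concave changes of unknown come from [4], and their use on the quotient $u/h$ from [3, 16]. The new points are to let the exponent depend on the height of $h$ (Theorem 1) and to truncate the quotient $w/Jf(h)$ (Theorem 2). The rescaling in Section 5 is a form of the quasi-scaling of [12]. Section 6 adapts ideas on extremal elliptic solutions from [5, 23].

## 2. Preliminaries

The kernel $P_t(x)=t^{-N/\theta}P_1(t^{-1/\theta}x)$ is positive, continuous and radially nonincreasing. It has mass one and satisfies
$$P_t(x)\le Ct\,(t+|x|^\theta)^{-1-N/\theta}. \tag{2.1}$$

We use three facts about a function $g$ that is regularly varying of index $a$ at infinity, and their analogues at zero [2, §1.5]:

- $g(sy)/g(y)\to s^a$ locally uniformly in $s>0$;
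- for $\eta>0$, $g(sy)/g(y)\le2\max\{s^{a+\eta},s^{a-\eta}\}$ when $y$ and $sy$ are large (Potter);
- $yg(y)/\int^yg\to a+1$ if $a\ge-1$ (Karamata).

Under (L) we have $\rho'=f'F-1\to q-1$ and $f'/f\sim q/\rho$. Hence $uf'(u)/f(u)\to p$. Integrating the same two relations gives
$$\frac{f(a+\rho(a)v)}{f(a)}\to f_q(v)\quad\text{as }a\to\infty,\text{ locally uniformly in }v\in I_q. \tag{2.2}$$
Put $\psi=F^{-1}$ and $k=f\circ\psi=-\psi'$. Then $\rho(\psi(\sigma))=\sigma k(\sigma)$. Also $-\sigma k'(\sigma)/k(\sigma)=(f'F)(\psi(\sigma))\to q$, so $k$ is regularly varying of index $-q$ at zero.

**Lemma 1.** *Let $\phi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and Lipschitz, with left derivative $\phi'$ (right derivative at $0$). Let $w=Jg_1$ and $z=S(t)\nu+Jg_2$, where $g_1,g_2,\nu\ge0$. Suppose $w<\infty$ and $0<z<\infty$ a.e. in $Q_T$. Then, with $s=w/z$,*
$$z\phi(s)\ge J\big[\phi'(s)g_1+(\phi(s)-s\phi'(s))g_2\big]\quad\text{a.e.}$$

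*Proof.* Put $V=(w,z)$, $g=(g_1,g_2)$ and $b=z\phi(w/z)$. The linear forms
$$L_\sigma(v_1,v_2)=\phi'(\sigma)v_1+(\phi(\sigma)-\sigma\phi'(\sigma))v_2$$
have nonnegative coefficients. By concavity $b\le L_\sigma V$ for every $\sigma$, with equality for $\sigma=s$. We have
$$V(\tau)=S(\epsilon)V(\tau-\epsilon)+\epsilon g^\epsilon(\tau),\qquad g^\epsilon(\tau)=\frac1\epsilon\int_0^\epsilon S(r)g(\tau-r)\,dr .$$
Applying, at each point, the form $L_s$ belonging to that point gives
$$b(\tau)\ge S(\epsilon)b(\tau-\epsilon)+\epsilon\,(L_sg^\epsilon)(\tau).$$
In particular $S(t-\tau)b(\tau)\le b(t)$. Apply $S(t-\tau)$ to the displayed inequality and integrate over $\epsilon<\tau<t$. The terms in $b$ telescope, so
$$\int_\epsilon^tS(t-\tau)(L_sg^\epsilon)(\tau)\,d\tau\le\frac1\epsilon\int_{t-\epsilon}^tS(t-\tau)b(\tau)\,d\tau\le b(t).$$
The map $g\mapsto g^\epsilon$ is convolution with a space-time approximate identity. By truncation and a diagonal argument, $\liminf g^\epsilon\ge g$ a.e. along some sequence $\epsilon\to0$. Fatou's lemma finishes the proof. ∎

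**Lemma 2.** *Let $f,g\ge0$ be continuous and nondecreasing on $[0,\infty)$, with $f(u)/u\to\infty$ and $g(u)/f(u)\to1$. Then $\lambda_*(g,\mu)=\lambda_*(f,\mu)$.*

*Proof.* Let $w$ solve (1.2), and fix $\epsilon\in(0,1)$. Choose $M_0$ with $g\le(1+\epsilon)f+M_0$. Set $M=\lambda(1+M_0)$ and $\bar w=(1-\epsilon)w+Mt$.

Where $\epsilon w\ge Mt$, we have $\bar w\le w$. Elsewhere
$$Mt/\epsilon>w\ge\lambda J(h-C)=\lambda t(h-C),$$
so $h+w$ is bounded there for $t<1$. By uniform continuity, $f(h+\bar w)\le f(h+w)+1$ in both regions for small $t$. Therefore
$$\bar w=J[(1-\epsilon)\lambda f(h+w)+M]\ge\lambda\tfrac{1-\epsilon}{1+\epsilon}\,Jg(h+\bar w).$$
Let $\epsilon\to0$, and then exchange $f$ and $g$. ∎

If $f$ satisfies (L) and $u_0$ is large, the function
$$\tilde f(u)=1+q\int_0^u\frac{ds}{F(\max\{s,u_0\})}$$
is positive, convex and $C^1$, with $\tilde f'\sim f'$ and $\tilde f\sim f$. So it satisfies (L) with the same $q$, has the same $\lambda_*$, and satisfies the hypotheses of Theorem 2 on $(0,\infty)$. Jensen's inequality for $\tilde f$ also gives
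$$f(h(t))\le3\,S(t-s)f(h(s))\qquad(0<s<t) \tag{2.3}$$
wherever $h(t)$ exceeds a constant depending only on $f$.

## 3. Proof of Theorem 1 and the Corollary

**Necessity.** Let $u=h+w$ be a solution in $Q_T$. We may assume $\mu\ne0$. For large $b$ put
$$p_b=\inf_{v\ge b}\frac{vf'(v)}{f(v)}>1,\qquad \sigma_b(v)=\inf_{s\ge v}f(s)\Big(\frac vs\Big)^{p_b}.$$
Then $\sigma_b=f$ on $[b,\infty)$, and $\sigma_b(h)\le f(u)(h/u)^{p_b}$. Apply Lemma 1 with $z=h$ and $\phi(s)=(1-(1+s)^{1-p_b})/(p_b-1)$. It gives
$$\lambda J\sigma_b(h)\le \frac{h}{p_b-1}\quad\text{a.e.}$$
This holds everywhere, because $Jg(t)=\lim_{s\uparrow t}S(t-s)[Jg(s)]$ for $g\ge0$. Hence, throughout $Q_T$ and for every large $b$,
$$\lambda Jf(h)\le\frac h{p_b-1}+\epsilon_b\lambda tf(b),\qquad \epsilon_b:=\frac{\sup(f-\sigma_b)}{f(b)}\le1. \tag{3.1}$$

The hypotheses give $p_b\sim bf'(b)/f(b)$. Consequently
$$\frac b{p_b-1}\sim\rho(b),\qquad \Big(1+\frac{v\rho(b)}b\Big)^{p_b}\to f_q(v).$$
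Fix a negative $v_0\in I_q$. By (2.2), $f(s)s^{-p_b}\sim f(b)b^{-p_b}$ uniformly on $[b+v_0\rho(b),b]$, so $\sigma_b\sim f$ there. Below this interval, $f\le(f_q(v_0)+o(1))f(b)$, and $f_q(v_0)$ can be made arbitrarily small. Thus $\epsilon_b\to0$.

Now fix a large $a$ and a point with $\lambda t\le F(a)$. Use (3.1) with $b=\max\{h(x,t),a\}$.

- If $b=a$, then $\lambda tf(b)\le\rho(b)$.
- If $b=h$, then $tf(b)\le3Jf(h)$ by (2.3), and the last term of (3.1) is absorbed on the left.

In both cases $\lambda Jf(h)\le(1+o(1))\rho(b)$ as $a\to\infty$. So $\lambda A(\mu)\le1$.

**Sufficiency.** Let $A'>A(\mu)$ and $\epsilon>0$. For each large $a$ there is $T$ such that
$$\bar w:=Jf(h)/A'\le\rho(\max\{h,a\})\quad\text{in }Q_T.$$
Where $h\ge a$, (2.2) and $f_q(1)=q^p$ give $f(h+\bar w)\le(q^p+\epsilon)f(h)$. Elsewhere $f(h+\bar w)\le M:=f(a+\rho(a))$. So $\bar w$ is a supersolution for the nonlinearity $(f-M)_+$ with $\lambda=1/(A'(q^p+\epsilon))$. Lemma 2 completes the proof. ∎

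**Proof of the Corollary.** Here $q=1$ and Theorem 1 applies. We first show that (1.3) is equivalent to
$$\|Jf(h)(t)\|_\infty\le Ctk(t)\quad\text{for small }t. \tag{3.2}$$
Since $P_{2t-s}(x-y)\ge ct^{-N/\theta}$ for $s<t$ and $|x-y|^\theta<t$, (3.2) implies (1.3). Conversely, cover $\mathbb R^N$ by balls of radius $t^{1/\theta}$ with bounded overlap. Then (1.3) and (2.1) give
$$\int_0^{t/2}S(t-s)f(h(s))\,ds\le Ctk(t).$$
By (2.3) this implies $f(h(t))\le Ck(t)$, which bounds the integral over $(t/2,t)$ as well.

If $A(\mu)<\infty$, then (2.3) gives $tf(h)\le C\rho(h)$ where $h$ is large. Hence $h\le\psi(ct)$ for small $t$, and (3.1) with $b=\psi(ct)$ gives (3.2).

If (3.2) holds, then $f(h)\le Ck(t)$ by (2.3), so again $h\le\psi(ct)$. Now $\rho\sim f/f'$, and $f/f'$ is eventually nonincreasing. So for large $a$ and then small $t$,
$$\rho(\max\{h,a\})\ge\tfrac12\rho(\psi(ct))\ge c'tk(t).$$
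Thus $A(\mu)<\infty$. ∎

## 4. Proof of Theorem 2

Part (b) is immediate, since $w_n$ is then a supersolution for the parameter $\lambda/(1+\varepsilon)$. For (a), we may assume $\bar q\ge2$. Put $r=\bar q/(\bar q-1)\in(1,2]$ and $K=(8\bar q)^2$.

**Step 1: a substitute for homogeneity.** We claim that
$$f(a+z)\le Kf(a)+Ks^{-r}f(a+sz)\qquad(a\in I,\ z\ge0,\ s\ge1). \tag{4.1}$$
Put $v=a+z$. The claim is clear if $s\le2$ or $f(v)\le2f(a)$. Otherwise convexity gives $f'(v)\ge f(v)/(2z)$, so $\rho(v)\le2\bar qz$. Since $\rho'\le\bar q-1$ and $(\log F)'=-1/\rho$, for $y>0$ we have
$$\frac y{f(v+2y)}\le F(v+y)\le F(v)\Big(1+\frac{(\bar q-1)y}{\rho(v)}\Big)^{1-r}\le F(v)\Big(\frac y{\rho(v)}\Big)^{1-r}.$$
That is, $f(v+2y)\ge f(v)(y/\rho(v))^r$. Take $y=(s-1)z/2\ge sz/4$. Then $f(a+sz)\ge f(v)(s/(8\bar q))^r$, which proves (4.1).

**Step 2: truncation.** Let $\kappa\in(0,1)$. We show that if (1.2) is solvable at $\lambda/\kappa$, then $w^\lambda\le C(\kappa,\bar q)\,\lambda Jf(h)$. Multiplying $f$ by a constant, we may assume $\lambda=\kappa$. So let $w=Jf(h+w)$ be finite a.e. Put $z=Jf(h)$ and $s=w/z$.

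Let $M=K/(1-\kappa)$. Define $\phi(s)=s$ on $[0,M]$, and continue it by
$$\phi'=\min\{\kappa\phi/s,\ K(\phi/s)^r\}\qquad(s>M).$$
Then $\phi/s$ decreases for $s>M$, so $\phi$ is concave. Also $\phi\le M^{1-\kappa}s^\kappa$, so $\phi/s\to0$. The function $\phi^{1-r}-Ks^{1-r}$ is therefore positive for large $s$, and it is nondecreasing by the differential equation. Hence $\phi$ is bounded.

For $s>M$ we have $\phi-s\phi'\ge(1-\kappa)M=K$. Convexity and (4.1) give, respectively,
$$\kappa f(h+\phi z)\le\kappa\frac\phi s\,f(h+sz)+f(h),\qquad f(h+\phi z)\le K\Big(\frac\phi s\Big)^rf(h+sz)+Kf(h).$$
Therefore
$$\phi'(s)f(h+w)+(\phi(s)-s\phi'(s))f(h)\ge\kappa f(h+\phi(s)z).$$
This also holds trivially for $s\le M$. By Lemma 1, $z\phi(s)$ is a supersolution at the parameter $\kappa$. So $w^\kappa\le(\sup\phi)z$.

**Step 3: geometric convergence.** Let $\lambda\le(1-\varepsilon)\lambda_T$ and $\kappa^2=1-\varepsilon/2$. Then (1.2) is solvable at $\lambda/\kappa^2$. Put $w=w^\lambda$ and $W=w^{\lambda/\kappa}$. By Step 2,
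$$w_1\le w\le\kappa W\le Cw_1 .$$
Let $Z=W-w\ge(1-\kappa)W$. Convexity gives
$$\lambda J[f'(h+w)Z]\le\kappa W-w\le\kappa Z,\qquad w-w_{n+1}\le\lambda J[f'(h+w)(w-w_n)].$$
By induction, $w-w_n\le\kappa^nZ/(1-\kappa)\le C'\kappa^nw_1$. Choose $n\ge1$ with $C'\kappa^n\le\varepsilon$. Then $w_{n+1}\le w\le(1+\varepsilon)w_n$. ∎

## 5. Proof of Theorem 3

We show that $\lambda_*<1$ in (a) and $\lambda_*>1$ in (b). The hypotheses and these conclusions are unchanged when $f$ is replaced by $\tilde f$. So assume that $f$ is convex and $C^1$ with $f(0)>0$. For $\sigma\ge F(0)$ set $\psi(\sigma)=0$ and $k(\sigma)=f(0)$.

Let $d=t+|x|^\theta$ and $\Sigma=\{d=1,\ t\ge0\}$. For a function $g$ write $\hat g(x,t)=g(x/d^{1/\theta},t/d)$. We have
$$J(d^{-a})\asymp t\,d^{-a}\qquad(0\le a<1+N/\theta). \tag{5.1}$$
By scaling it suffices to check this on $\Sigma$, where the lower bound is clear. For the upper bound, the region $d(y,s)\ge c$ contributes at most $Ct$. On the region $d(y,s)<c$, with $c$ small, the kernel is at most $Ct$ by (2.1), and $d^{-a}$ is integrable.

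**Step 1: the model problem.** With $\psi_q(\sigma)=\int_\sigma^1s^{-q}ds$, we have
$$h_q=\psi_q(d)+d^{1-q}\hat h_q,\qquad f_q(\psi_q(\sigma)+\sigma^{1-q}v)=\sigma^{-q}f_q(v). \tag{5.2}$$
The function $h_q$ maps $\Sigma$ continuously into a compact subset of $I_q$. By (5.1), $Jf_q(h_q)\asymp td^{-q}$, and $td^{-q}$ is a supersolution of (1.4) for small $\lambda$. So $\Lambda>0$.

Theorem 2 applies to $f_q$ with $\bar q=q$. For $\lambda\le\Lambda/2$ it gives
$$\lambda^2J[f_q'(h_q)Jf_q(h_q)]\le w_2\le C\lambda Jf_q(h_q).$$
This bounds $\lambda$, so $\Lambda<\infty$.

The Picard iterates of (1.4) are homogeneous. So by Theorem 2, for $0<\lambda<\Lambda$ the minimal solution satisfies
$$W=d^{1-q}\hat W,\qquad \hat W\asymp t/d. \tag{5.3}$$

**Step 2: two asymptotic formulas.** In this step and the next, let $\mu\ge0$ equal $\psi(|x|^\theta)$ in a ball $B_{r_0}$ and be bounded outside it. We claim that
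$$h=\psi(d)+d\,k(d)\,(\hat h_q+o(1))\qquad(d\to0). \tag{5.4}$$
Put
$$\mu^\sigma(x)=\frac{\mu(\sigma^{1/\theta}x)-\psi(\sigma)}{\sigma k(\sigma)}.$$
Taking $r_0$ small, this equals $\int_{|x|^\theta}^1k(\sigma s)/k(\sigma)\,ds$ for $\sigma^{1/\theta}|x|<r_0$. So $\mu^\sigma\to U$ locally uniformly away from the origin. By Potter's bound, for any small $\eta>0$,
$$|\mu^\sigma(x)|\le C(|x|^{-\alpha-\eta}+|x|^\eta).$$
This bound persists for $\sigma^{1/\theta}|x|\ge r_0$, because $|\mu-\psi(\sigma)|\le2|\psi(r_0^\theta)-\psi(\sigma)|$ outside $B_{r_0}$ for small $\sigma$. By (2.1), $S(t)\mu^\sigma\to h_q$ pointwise in $Q_\infty$ and uniformly on $\Sigma$. This is (5.4). Note also that $h$ is bounded on each set $\{d\ge\delta\}$.

Next let $\omega$ be bounded on $\Sigma$. Suppose that $|g|\le Ck(d)$ in $Q_1$ and $g=k(d)(\hat\omega+o(1))$ as $d\to0$. Then, with $V=J(d^{-q}\hat\omega)$,
$$Jg=d\,k(d)\hat V+o(tk(d))\quad(d\to0),\qquad |Jg|\le C_\delta t\ \text{ on }Q_1\cap\{d\ge\delta\}. \tag{5.5}$$
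To see this, fix $a\in(q,1+N/\theta)$ and put $g^\sigma=g(\sigma^{1/\theta}x,\sigma t)/k(\sigma)$. Then
$$|g^\sigma-d^{-q}\hat\omega|\le\epsilon_\sigma(1+d^{-a})\ \text{ in }Q_1,\qquad \epsilon_\sigma\to0 .$$
This follows from uniform convergence on compact ranges of $d$, Potter's bound for small $d$, and monotonicity of $k$ for large $d$. Applying (5.1) on $\Sigma$ and scaling back gives the first formula. The second follows from $|g|\le C(1+d^{-a})$ and (5.1).

**Step 3: $\lambda_*=\Lambda$ for these data.** Let $\lambda<\Lambda$, take $W$ from (5.3), and put
$$w^\circ=d\,k(d)\hat W\asymp tk(d),\qquad g=f(h+w^\circ).$$
By (5.4) and (2.2), $g=k(d)(f_q(\hat h_q+\hat W)+o(1))$. By (5.5) and (1.4), $\lambda Jg=(1+o(1))w^\circ$ as $d\to0$.

Set $\bar w=(1-\epsilon)\lambda Jg$. Then $\bar w\le w^\circ$ on some set $\{d<\delta\}$. Outside this set, $\bar w\le Ct$ and $h$ is bounded. Since $f$ is positive and continuous, $f(h+\bar w)\le(1+\epsilon)g$ in $Q_T$ for small $T$. So $\bar w$ is a supersolution for the parameter $\lambda(1-\epsilon)/(1+\epsilon)$. Hence $\lambda_*\ge\Lambda$.

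Conversely, let $\lambda<\lambda_*$ and $w=w^\lambda$. Theorem 2 and (5.5) give $w\le CJf(h)\le Ctk(d)$ near the origin. The rescaled functions $W_\sigma=w(\sigma^{1/\theta}x,\sigma t)/(\sigma k(\sigma))$ satisfy
$$W_\sigma=\lambda Jf^\sigma(S(t)\mu^\sigma+W_\sigma),\qquad f^\sigma(v)=\frac{f(\psi(\sigma)+\sigma k(\sigma)v)}{k(\sigma)}.$$
Their lower limit along a sequence $\sigma\to0$ is finite a.e. By (2.2) and Fatou's lemma, it is a supersolution of (1.4). Hence $\lambda\le\Lambda$.

**Step 4: conclusion.** In (a), $\mu\ge\psi(|x|^\theta/\Lambda')\mathbf 1_{B_\delta}$ for some $\Lambda'>\Lambda$ and $\delta>0$. By Step 3 and dilation, $\lambda_*\le\Lambda/\Lambda'<1$.

In (b), the symmetric decreasing rearrangement of $\mu$ is at most
$$\bar\mu=\max\{\psi(|x|^\theta/\Lambda'),\,y_0\}$$
for some $\Lambda'<\Lambda$ and some $y_0$. We have $\lambda_*(f,\bar\mu)=\Lambda/\Lambda'>1$.

It remains to make the standard comparison of concentrations. Write $g\prec\bar g$ if $\bar g$ is radially nonincreasing and $\int_Eg\le\int_{B_r}\bar g$ whenever $|E|=|B_r|$. This relation is preserved by sums and integrals. It is preserved by $S(t)$, by Riesz's rearrangement inequality [22]. It is preserved by composition with a convex nondecreasing function, by the Hardy–Littlewood–Pólya theorem [6].

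Since $\mu\prec\bar\mu$, induction gives $h(t)+w_n(t)\prec\bar h(t)+\bar w_n(t)$ for the two Picard sequences. The solution with datum $\bar\mu$ is locally integrable, so $\lim w_n$ is finite a.e. Thus $\lambda_*(f,\mu)\ge\lambda_*(f,\bar\mu)>1$. ∎

## 6. Proof of Theorem 4

We use the following known facts [8, 17]:

- $(-\Delta)^{\theta/2}|x|^{-b}=\Psi(b)|x|^{-b-\theta}$ for $0<b<N-\theta$;
- $\Psi$ is strictly decreasing on $[\gamma,N-\theta)$;
- $H$ is the best constant in $H\int|x|^{-\theta}\varphi^2\le\|(-\Delta)^{\theta/4}\varphi\|_2^2$ for $\varphi\in C_c^\infty$.

The first gives
$$\Psi(b)\,J|x|^{-b-\theta}=|x|^{-b}-S(t)|x|^{-b},\qquad U=h_q+\Lambda_sJ|x|^{-\theta q}, \tag{6.1}$$
where the case $q=1$ follows by letting $b\to0$. Note that $f_q(U)=|x|^{-\theta q}$ and $f_q'(U)=q|x|^{-\theta}$. So $U-h_q$ solves (1.4) at $\Lambda_s$, and $\Lambda\ge\Lambda_s$.

For $\lambda\le\Lambda_s$, let $v_\lambda\le U$ be $h_q$ plus the minimal solution of (1.4). Put
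$$z=U-v_{\Lambda_s}=\Lambda_sJ[f_q(U)-f_q(v_{\Lambda_s})].$$
This function is homogeneous: $z(x,t)=t^{-\alpha/\theta}z(t^{-1/\theta}x,1)$.

**Step 1: $\Lambda>\Lambda_s$ if and only if $z\not\equiv0$.** If $\Lambda>\Lambda_s$, then $v_{\Lambda_s}(\cdot,1)$ is locally bounded by (5.3), so $z\not\equiv0$.

Conversely, suppose $z\not\equiv0$. Then $z$ is positive and lower semicontinuous in $Q_\infty$. Extend $f_q$ by zero to the left of $I_q$, and put $E(y)=1-f_q(-y)$. For $\xi=Jg$ with $|g|\le C|x|^{-\theta q}$, define the defect
$$D[\xi]=\Lambda_sE(|x|^\alpha\xi)-|x|^{\theta q}g .$$
It is concave in $\xi$. By (5.2) and (6.1),
$$U-\xi-h_q=J\big[\Lambda_sf_q(U-\xi)+|x|^{-\theta q}D[\xi]\big]. \tag{6.2}$$

We have $D[z]=0$. So $D[z/2]=\Lambda_s(E(y/2)-E(y)/2)$ with $y=|x|^\alpha z$. This expression is positive and nondecreasing in $y>0$. Hence $D[z/2]$ has a positive lower bound on each compact range of $\zeta=|x|^\theta/t\in(0,\infty)$.

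To treat the two ends, let
$$\xi_1=\tfrac12\Lambda_sJ(|x|^{-\theta q}-2d^{-q})=\tfrac12(U-h_q)+O(td^{-q}).$$

- As $\zeta\to\infty$, $|x|^\alpha\xi_1\to0$ and $D[\xi_1]\to\Lambda_s/2$.
- As $\zeta\to0$, $|x|^\alpha\xi_1\to\frac1{2(q-1)}\in(0,\infty]$ and $D[\xi_1]\to\Lambda_s(\frac12-2^{-p})>0$.

Both $|x|^\alpha\xi_1$ and $D[\xi_1]$ are bounded below. By concavity, for small $\eta>0$ the function $\xi=(1-\eta)z/2+\eta\xi_1$ satisfies $D[\xi]\ge c>0$. It also satisfies $f_q(U-\xi)\le C|x|^{-\theta q}$. So (6.2) gives a supersolution of (1.4) at $\Lambda_s+c/C$.

**Step 2: if $\alpha<\gamma$ and $q\Lambda_s\le H$, then $z\equiv0$.** By convexity,
$$z\le HJ(|x|^{-\theta}z). \tag{6.3}$$
Call $b$ *good* if $z\le Ct^{(b-\alpha)/\theta}|x|^{-b}$ for some $C$. Recall that $J|x|^{-a}\le Ct|x|^{-a}$ for $0<a<N$. Since $z\le U-h_q$, every $b\in(\alpha,\alpha+\theta]$ is good. By (6.3), if $b\in(\alpha,N-\theta)$ is good, then so is $b+\theta$. Thus every $b\in(\alpha,N)$ is good.

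Consequently $m(x)=|x|^\gamma z(x,1)$ is bounded and tends to zero at $0$ and at infinity. By (6.3) and (6.1),
$$m(x)\le\|m\|_\infty\big(1-|x|^\gamma S(1)|x|^{-\gamma}\big).$$
On compact annuli the last factor stays below a constant less than $1$. So $m\equiv0$.

**Step 3: if $\alpha>\gamma$, then $z\not\equiv0$.** Here $q>1$. Let $W_n$ be the Picard iterates of (1.4) at $\Lambda_s$, and put $u_n=1+(q-1)(h_q+W_n)$. Then $0<u_n\le|x|^{-\alpha}$, so
$$u_{n+1}=S(t)|x|^{-\alpha}+\Psi(\alpha)Ju_n^p\le S(t)|x|^{-\alpha}+\Psi(\alpha)J(|x|^{-\theta}u_n).$$
Choose $b$ with $\max\{\gamma,\alpha-\theta\}<b<\alpha$, and let $a=(\alpha-b)/\theta<1$. In $J(t^{-a}|x|^{-b-\theta})(x,1)$, times bounded away from $1$ contribute a bounded amount. So (6.1) gives
$$\limsup_{x\to0}\ \Psi(\alpha)|x|^bJ(t^{-a}|x|^{-b-\theta})(x,1)\le\frac{\Psi(\alpha)}{\Psi(b)}<1 .$$
For large $M$, induction now gives $u_n\le Mt^{-a}|x|^{-b}$ for all $n$. Indeed, by homogeneity it suffices to check this at $t=1$. There the last two displays handle a fixed small ball, and $u_n\le|x|^{-\alpha}$ handles its complement. Since $b<\alpha$, the limit of $u_n$ is not $|x|^{-\alpha}$.

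**Step 4: if $z\equiv0$, then $q\Lambda_s\le H$.** By monotone convergence, $v_\lambda\uparrow U$ as $\lambda\uparrow\Lambda_s$. Let $Z_\lambda$ be the multiple of $U-v_\lambda>0$ with $\int_{B_1}Z_\lambda(x,1)\,dx=1$. Then:

- $Z_\lambda\ge\lambda J(f_q'(v_\lambda)Z_\lambda)$, by convexity;
- $\int_{B_1}Z_\lambda(t)\le t^{N/\theta}$ for $t\ge1$, by homogeneity;
- $Z_\lambda(t)\ge S(t-1)Z_\lambda(1)\ge c$ on $B_1$ for $2\le t\le3$.

Let $Z$ be the lower limit along a sequence $\lambda\uparrow\Lambda_s$, and let $Y=\int_1^\infty e^{-t}Z(t)\,dt$. By Fatou's lemma, $0<Y<\infty$ a.e. in $B_1$, and
$$Y\ge q\Lambda_sR(|x|^{-\theta}Y),\qquad R=(1+(-\Delta)^{\theta/2})^{-1}.$$
By Schur's test with the function $|x|^{-\theta/2}Y$, the operator $|x|^{-\theta/2}R|x|^{-\theta/2}$ has norm at most $1/(q\Lambda_s)$ on $L^2(B_1)$. Equivalently,
$$q\Lambda_s\int_{B_1}|x|^{-\theta}\varphi^2\le\|\varphi\|_2^2+\|(-\Delta)^{\theta/4}\varphi\|_2^2 .$$
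Concentrating $\varphi$ at the origin gives $q\Lambda_s\le H$.

Finally, if $\alpha=\gamma$, then $q\Lambda_s=pH>H$. So Steps 1–4 cover all cases. ∎

## 7. Proof of Theorem 5

Here $f$ is regularly varying of index $p=1+\theta/N$. By Karamata's theorem, $y\ell'(y)/\ell(y)\to0$, so $\ell$ is slowly varying. For small $t$ define $y=y(t)$ and $m=m(t)$ by
$$t\,y^{p-1}\ell(y)=1,\qquad m=t^{N/\theta}y=\ell(y)^{-N/\theta}.$$
Then $m$ is increasing and slowly varying at zero, with $m(0+)=0$. Logarithmic differentiation gives
$$\frac{tf(y)}y=\frac{y\ell'(y)}{\ell(y)}\to0,\qquad m'(t)\sim\frac{t^{N/\theta}f(y)}{(p-1)^2}=\frac{m\,f(y)}{(p-1)^2y}. \tag{7.1}$$
In particular $m'$ is regularly varying of index $-1$.

Put $\beta_R=(p-1)^2\int_{B_R}P_1^p$ and $\beta=\beta_\infty$. For fixed $a>0$ and $R<\infty$, scaling and (7.1) give
$$\int_{|x|<Rt^{1/\theta}}f(a\,m(t)P_t)\,dx\sim\beta_R\,a^p\,m'(t). \tag{7.2}$$
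This also holds for $R=\infty$ if $f$ is replaced by an asymptotically equal convex function vanishing at $0$. Indeed, then $f(ayP_1)/f(y)\le CP_1$, and dominated convergence applies.

The constant $\Lambda_c$ enters through
$$\kappa_*:=\max_{a>0}\,(a-\beta a^p)=\Lambda_c^{N/\theta}.$$

**Nonexistence.** Since $y^{p-1}\ell(y)$ is increasing and regularly varying, the hypothesis of (a) gives $\mu(B_{t^{1/\theta}})\ge\kappa m(t)$ for small $t$, with some $\kappa>\kappa_*$. Choose $R$ and $\epsilon$ so that
$$\kappa+\beta_R(1-2\epsilon)^pa^p>a\quad\text{for all }a>0. \tag{7.3}$$
Suppose $u$ is a solution, and put
$$M(t)=\mu(B_{t^{1/\theta}})+\int_0^t\!\!\int_{|x|<Rs^{1/\theta}}f(u)\,dx\,ds .$$
By continuity, positivity and scaling of the kernel, there is $\delta\in(0,1)$ such that
$$u(x,t)\ge(1-\epsilon)M(\delta t)P_t(x)\quad\text{a.e. in }\{|x|<Rt^{1/\theta}\}.$$
In particular $M(t)$ is finite for small $t$.

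Let $\chi(t)=\inf_{s\le t}M(s)/m(s)\in[\kappa,\infty)$. As $t\downarrow0$ it increases to a limit $\chi_0\le\infty$. Since $m$ is slowly varying, for small $t$ we have
$$u(x,s)\ge(1-2\epsilon)\chi(t)m(s)P_s(x)\qquad(s\le t,\ |x|<Rs^{1/\theta}).$$
Insert this in the definition of $M$.

First use (7.2) together with the fact that $f(v)v^{-(1+p)/2}$ is eventually increasing. This gives $\chi(t)\ge c\,\chi(t)^{(1+p)/2}$ with $c$ independent of $t$. So $\chi_0<\infty$. Then (7.2) gives
$$\chi_0\ge\kappa+\beta_R(1-2\epsilon)^p\chi_0^p,$$
which contradicts (7.3).

**Existence.** There are $\kappa<\kappa_*$ and a large $y_0$ such that
$$\int_{\{\mu>s\}}\mu\le\kappa\,\ell(s)^{-N/\theta}\qquad(s\ge y_0).$$
Choose $b>0$ and $\epsilon\in(0,\frac12)$ with
$$b_0:=\beta(\kappa+b)^p(1-2\epsilon)^{-p}<b .$$
The hypothesis of (b) is strict, so it also holds for $\lambda f$ with $\lambda$ slightly larger than $1$. By Lemma 2, it therefore suffices to prove solvability for a nonlinearity asymptotic to $f$. We replace $f$ by $(\tilde f-\tilde f(y_0/\epsilon))_+$, keeping $\ell$, $y$ and $m$. Thus $f$ is now convex and vanishes on $[0,y_0/\epsilon]$.

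We claim that, for suitable $C_0$ and $T$, the map $g\mapsto f(h+Jg)$ preserves the class of $g\ge0$ satisfying
$$\|g(t)\|_1\le b\,m'(t),\qquad \|g(t)\|_\infty\le C_0f(y(t))\qquad(0<t<T). \tag{7.4}$$
Fix $\delta\in(0,\frac12)$. At time $t$ write $h+Jg=S((1-\delta)t)\nu+r_1+r_2$, where
$$\nu=S(\delta t)(\mu-\delta y)_++Jg(\delta t),\qquad r_1=S(t)\min\{\mu,\delta y\},\qquad r_2=\int_{\delta t}^tS(t-s)g(s)\,ds .$$
By slow variation and (7.1), as $t\to0$ and uniformly over the class (7.4),
$$\|\nu\|_1\le(\kappa+b+o(1))m,\qquad r_1\le\delta y,\qquad \|r_2\|_1=o(m),\qquad \|r_2\|_\infty=o(y).$$
So for small $t$ we have $h+Jg\le C_1y$, where $C_1=2^{N/\theta}P_1(0)(\kappa+b)+1$. With $C_0=2C_1^p$, the second bound in (7.4) is preserved.

For the first bound, convexity gives
$$f(h+Jg)\le f\Big(\frac{S((1-\delta)t)\nu}{1-2\epsilon}\Big)+f(r_1/\epsilon)+f(r_2/\epsilon).$$
We integrate the three terms in $x$.

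1. By Jensen's inequality for the probability measure $\nu/\|\nu\|_1$, and by (7.2), the first integral is at most
$$\int f\Big(\frac{\|\nu\|_1P_{(1-\delta)t}}{1-2\epsilon}\Big)\le\Big(\frac{b_0}{1-\delta}+o(1)\Big)m'(t).$$

2. We have $|\{\mu>s\}|\le\kappa s^{-1}\ell(s)^{-N/\theta}$. By Jensen's inequality, Karamata's theorem and (7.1), the second integral is at most
$$\int_{y_0}^{\delta y}\epsilon^{-1}f'(s/\epsilon)\,|\{\mu>s\}|\,ds\le\big(C_\epsilon\delta^{p-1}+o(1)\big)m'(t).$$

3. Since $f(v)/v$ is nondecreasing and $r_2/\epsilon\le y$, the third integral is at most $\epsilon^{-1}\|r_2\|_1f(y)/y=o(m'(t))$.

Choose $\delta$ so that $b_0/(1-\delta)+C_\epsilon\delta^{p-1}<b$, and then choose $T$ small. This proves the claim. Starting from $g=0$, all Picard iterates satisfy $h+w_n\le C_1y(t)$ in $Q_T$. Hence they converge to a solution. ∎
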